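\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

\begin{document}

\title[Excess of the Ginibre process in $\C^d$]{The excess of the Ginibre point process in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ginibre point process in $\C^d$ is almost surely a uniqueness set for the Fock space. For every $d\ge2$ we determine its excess: the particles lying outside a cylinder $D\times\C^{d-1}$ form a uniqueness set if and only if the area of $D$ is at most $\pi$. In particular, any finite number of particles can be removed, whereas the sine process has excess one. The proof combines the module structure of a scale of weighted Fock spaces with von Neumann dimension. It also shows that no stationary point process gives a complete and minimal system of Gaussian coherent states.
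\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the main results}
How many particles can be taken out of a determinantal configuration before it stops determining the functions of the underlying Hilbert space? For a kernel of finite rank the answer is none, and for the sine process it is exactly one \cite{Buf}. We answer the question for the Ginibre process in several complex variables.

Throughout, $d\ge 2$ and $m=d-1$. Points of $\C^d$ are written $x=(z,w)$ with $z\in\C$, $w\in\C^m$, and $|A|$ is the Lebesgue measure of a set $A$. The \emph{Fock space} $\F$ consists of the entire functions in $L^2(\mu)$, where $d\mu=\pi^{-d}e^{-|x|^2}dx$. Its reproducing kernel $e^{x\cdot\bar y}$ induces a stationary determinantal point process of intensity $\pi^{-d}$, the \emph{Ginibre process} in $\C^d$.

A set $S$ is a \emph{uniqueness set} for a space of functions if only the zero function of that space vanishes on $S$. For $\F$ this means that the kernels at the points of $S$ form a complete system. The Ginibre process is almost surely a uniqueness set for $\F$, by \cite{BQS}.

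Fix a lattice $\Gamma$ of full rank in $\{0\}\times\C^m$, with fundamental parallelepiped $Q'\subset\C^m$. Call a Borel set $A\subset\C^d$ \emph{periodic} if $A+\Gamma=A$, and define its \emph{width} by
\[
s(A)=\frac{|A\cap(\C\times Q')|}{\pi\,|Q'|}.
\]
Thus the cylinder $D\times\C^m$ has width $|D|/\pi$. Our main result is

\begin{theorem}\label{thm-main}
Let $X$ be the Ginibre process in $\C^d$, $d\ge2$, and let $A$ be a periodic set.
\begin{enumerate}
\item If $s(A)\le1$, then almost surely $X\setminus A$ is a uniqueness set for $\F$.
\item If $s(A)>1$, then almost surely the kernels at the points of $X\setminus A$ form an incomplete and minimal system in $\F$.
\end{enumerate}
\end{theorem}

A bounded set lies in a periodic set of arbitrarily small width, provided that $\Gamma$ is chosen sparse enough. Applying this to the balls of integer radius, we obtain

\begin{corollary}\label{cor-finite}
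Almost surely, $X\setminus F$ is a uniqueness set for $\F$ for every finite $F\subset X$.
\end{corollary}

Theorem \ref{thm-main} comes from an exact formula. For $k\in\Z$, let $\F_k$ be the space of entire functions with
\[
\|f\|_k^2=\int|f|^2\,d\mu_k<\infty,\qquad d\mu_k=(1+|z|^2)^{-k}d\mu,
\]
and let $\F_k(S)$ be the subspace of functions vanishing on $S$. The random space $\F_k(X\setminus A)$ has a von Neumann dimension $\Dim$ with respect to $\Gamma$, see \S\ref{sec-dim}. It is normalized so that the Fock space of $\C^m$ has dimension one.

\begin{theorem}\label{thm-dim}
For the Ginibre process $X$, every periodic set $A$ and every $k\in\Z$,
\[
\Dim\F_k(X\setminus A)=\big(s(A)+k-1\big)_+ .
\]
\end{theorem}

One step of the proof needs no determinantal structure.

\begin{theorem}\label{thm-stat}
If a stationary simple point process in $\C^d$ is almost surely a uniqueness set for $\F$, then it is almost surely a uniqueness set for $\F_1$.
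\end{theorem}

If $f\in\F$ vanishes at all particles except $(z_0,w_0)$, then $(z-z_0)f\in\F_1$ vanishes at all of them. So the kernels along a stationary process are never almost surely complete and minimal.

\subsection{Examples}

\begin{example}
Put $Z_\rho=\{|z|<\rho\}\subset\C^d$, so that $s(Z_\rho)=\rho^2$. The Ginibre particles outside $Z_\rho$ form a uniqueness set for $\F$ exactly when $\rho\le1$.
\end{example}

\begin{example}
Take $A=\emptyset$. Almost surely, the whole Ginibre configuration is a uniqueness set for $\F_1$ but not for $\F_2$. The space $\F_2(X)$ has von Neumann dimension one and takes the place of the canonical product of one variable.
\end{example}

\begin{example}
Theorem \ref{thm-stat} applies to a uniformly shifted lattice, and hence to any lattice that is a uniqueness set. Corollary \ref{cor-finite}, however, fails for lattices. Let $\sigma$ be the Weierstrass function of $\Lambda=\sqrt\pi\,\Z[i]$. Then $\Lambda^d$ is a uniqueness set for $\F$, while $\prod_j\sigma(x_j)/\big(x_j(x_j-\sqrt\pi)\big)$ belongs to $\F$ and vanishes at all but $2^d$ of its points.
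\end{example}

\subsection{Historical remarks}
Perelomov \cite{Per} and Bargmann, Butera, Girardello and Klauder \cite{BBGK} proved that $\Lambda$ has excess one in the Fock space of the plane. Theorem \ref{thm-stat} is a statement of Balian--Low type. Its closest relatives concern exact systems along lattices \cite{DJ} and Riesz bases along arbitrary sets \cite{AFK}.

Completeness of kernels sampled along a determinantal process was proved by Lyons \cite{Lyons} on countable sets, by Ghosh \cite{Ghosh} for number rigid processes, and by Bufetov, Qiu and Shamov \cite{BQS} in general. The question of the excess comes next. Bufetov \cite{Buf} showed that the sine process has excess one. For the extension to sine-$\beta$ processes, due to Bourgade, Sodin and Zeitouni, see Gorbunov \cite{Gor}. These results are obtained by studying the canonical product of the configuration, which has no direct counterpart for a discrete subset of $\C^d$. For the Ginibre process in dimension $d\ge2$ (the Heisenberg family of \cite{MKS}), we know of no published result on the excess, not even on whether one particle can be removed.

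The guiding idea of this paper is due to Bufetov, Fan and Qiu \cite{BFQ}. They prove that Bergman processes are deletion tolerant by playing the stability of a space under holomorphic multipliers against its finite dimension. They also exploit the absolute continuity of conditional measures together with analyticity, and monotone couplings. All three devices appear below. Their multipliers are bounded holomorphic functions, which on $\C^d$ are constant. We use the unbounded multiplier $z$, and our spaces are finite-dimensional only in the sense of von Neumann.

We also borrow several tools. Von Neumann dimension entered the study of coherent states with Rieffel \cite{Rie}, and the trace we use is that of Connes \cite{Con}. Conditioning on a thinned configuration is studied by Claeys and Glesner \cite{CG}. Slowly varying test functions of finite energy come from Ghosh and Peres \cite{GP}, and the radial product formula from Kostlan \cite{Kos}.

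Corollary \ref{cor-finite} is weaker than deletion tolerance, and we do not decide whether the Ginibre process in $\C^d$ is number rigid. The Paley--Wiener case also remains open here.

\begin{question*}
Does Corollary \ref{cor-finite} hold for the determinantal process associated with the Paley--Wiener space of a ball in $\mathbb R^d$, for all $d\ge2$?
\end{question*}

\subsection{Outline of the proof of Theorem \ref{thm-dim}}
Write $\delta_k(A)=\Dim\F_k(X\setminus A)$. Multiplication by $z$ identifies $\F_k$ with the functions in $\F_{k+1}$ that vanish on the hyperplane $\{z=0\}$. Hence raising $k$ by one increases the dimension by at most one (Lemma \ref{lem-module}).

In particular $\F_1(X)$ has finite dimension. This space is covariant under translations in $z$, so at least half of it fails to decay in any given pair of opposite directions. Since $(1+|z|^2)^{-1}$ is not integrable, the space must be zero. This is Theorem \ref{thm-stat}, and it gives $\delta_1(A)\le s(A)$.

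To pass to other values of $k$ we prove two facts. Once $\F_k(X\setminus A)$ is nonzero, every further deleted particle contributes fully to the dimension (Lemma \ref{lem-generic}). For wide cylinders, raising $k$ increases the dimension by almost exactly one (Lemma \ref{lem-rank}). Together these give the upper bound.

For the lower bound we erase particles at random, with a probability that is barely integrable in $z$. In a finite ensemble, the polynomials vanishing at the survivors form a space whose dimension is the number of erased particles. A determinant estimate shows that this space does not escape to $z=\infty$ in the norm of $\F_1$, so its dimension survives in the limit.

\section{Preliminaries}

\subsection{Fock spaces}
For $a\in\C^d$ put $(T_af)(x)=e^{x\cdot\bar a-|a|^2/2}f(x-a)$. This operator translates $|f|^2e^{-|x|^2}$ by $a$. It is bounded and invertible on every $\F_k$, and it is unitary if $k=0$ or $a=(0,b)$. The operators $T_{(\lambda,0)}$ and $T_{(0,b)}$ commute.

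Let $\F'$ be the Fock space of $\C^m$, and define the restriction to the hyperplane $\{z=\lambda\}$ by
\[
R_\lambda f=e^{-|\lambda|^2/2}f(\lambda,\cdot).
\]
Then $\|R_{\lambda'}T_{(\lambda,0)}f\|=\|R_{\lambda'-\lambda}f\|$, norms being taken in $\F'$. The sub-mean value inequality, applied to translates of $f$, gives
\begin{align}
(1+|z|^2)^{-k}|f(x)|^2e^{-|x|^2}&\le C_k\int_{B(x,1)}|f|^2\,d\mu_k,\label{eq-point}\\
(1+|\lambda|^2)^{-k}\|R_\lambda f\|^2&\le C_k\|f\|_k^2 .\label{eq-slice}
\end{align}

\subsection{Determinantal point processes}
We use the following two results. In both, the kernels are locally trace class orthogonal projections in $L^2(\mu)$ onto spaces of entire functions.

\begin{theorem}[Bufetov--Qiu--Shamov \cite{BQS}]\label{thm-BQS}
Let $X$ be the determinantal process induced by the projection onto $H$. Then:
\begin{enumerate}
\item $X$ is almost surely a uniqueness set for $H$;
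\item the tail $\sigma$-algebra of $X$ is trivial;
\item for a bounded Borel set $B$, the conditional law of $X\cap B$ given $X\setminus B$ is almost surely determinantal, with a trace class kernel on $L^2(B,\mu)$.
\end{enumerate}
\end{theorem}

A $\Gamma$-invariant event can be approximated by local events, and these can be translated to infinity. Hence (2) implies that the Ginibre process is ergodic under $\Gamma$.

\begin{theorem}[{\cite[Theorem 3.8]{LyonsICM}, with \cite{Str}}]\label{thm-coupling}
If $H'\subset H$, then the corresponding determinantal processes can be coupled so that $X'\subset X$.
\end{theorem}

\subsection{Von Neumann dimension}\label{sec-dim}
Let $\Gamma$ act on a probability space by measure preserving maps $\omega\mapsto\omega+a$. Consider random measures $\nu_\omega$ on $\C^d$ for which $T_a:L^2(\nu_\omega)\to L^2(\nu_{\omega+a})$ is unitary for all $a\in\Gamma$.

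A \emph{covariant space} is a measurable family of closed subspaces $V_\omega\subset L^2(\nu_\omega)$ with $T_aV_\omega=V_{\omega+a}$. A \emph{covariant operator} between two such spaces is a measurable, uniformly bounded family of operators intertwining the $T_a$. We extend it by zero to the orthogonal complement. Let $Q=\C\times Q'$, and let $\Pi_V$ denote the orthogonal projection onto $V$. For a positive covariant operator $L$ put
\[
\tau(L)=\frac{\pi^m}{|Q'|}\,\E\tr(\chi_QL\chi_Q),\qquad\qquad \Dim V=\tau(\Pi_V).
\]

\begin{lemma}\label{lem-dim}
\begin{enumerate}
\item $\Dim V=0$ if and only if $V=0$ almost surely. The dimension is additive on orthogonal sums and continuous along increasing unions.
\item $\tau(L^*L)=\tau(LL^*)$ for every covariant operator $L$.
\item If $L$ is defined on $V$, then $\Dim V=\Dim\ker L+\Dim\overline{LV}$.
\item If $V_1,V_2\subset V$ and $\Dim V<\infty$, then
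\[
\Dim(V_1\cap V_2)\ge\Dim V_1+\Dim V_2-\Dim V.
\]
\item If $L\ge0$ and $\langle Lh,h\rangle\ge t\|h\|^2$ on $V$, then $\tau(L)\ge t\Dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because the translates of $Q$ tile $\C^d$, and by monotone convergence. For (2), covariance gives
\[
\sum_{a\in\Gamma}\E\|\chi_{Q+a}L\chi_Q\|_{HS}^2=\sum_{a\in\Gamma}\E\|\chi_QL\chi_{Q-a}\|_{HS}^2 .
\]
For (3), apply (2) to the partial isometry in the polar decomposition of $L$. For (4), apply (3) to the orthogonal projection of $V_1$ into $V\ominus V_2$. Finally, $\tau(L)\ge\tau(L^{1/2}\Pi_VL^{1/2})=\tau(\Pi_VL\Pi_V)$, which gives (5).
\end{proof}

The lemma also holds, with the same proof, for a lattice of full rank in $\C^d$ in place of $\Gamma$. We shall use this once.

We regard $\F'$ as a covariant space carried by $\{z=0\}$. Then $\Dim\F'=1$, and each $R_\lambda$ is covariant. For a random discrete set $S$ with $S_{\omega+a}=S_\omega+a$, which we also call covariant, put
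\[
\ell^2(S)=L^2\Big(\sum_{x\in S}e^{-|x|^2}\delta_x\Big),\qquad\text{so that}\qquad
\Dim\ell^2(S)=\frac{\pi^m}{|Q'|}\,\E\#(S\cap Q).
\]
For the Ginibre process and a periodic set $A$, this gives $\Dim\ell^2(X\cap A)=s(A)$.

\subsection{Multiplication and deletion}
In this subsection $X$ is any stationary simple point process, and its subsets are covariant. The set of $z$-coordinates of $X$ is countable. By Fubini's theorem and stationarity, almost surely no particle lies on $\{z=0\}$.

\begin{lemma}[Module structure]\label{lem-module}
For $Y\subset X$ and $k\in\Z$, multiplication by $z$ maps $\F_k(Y)$ bijectively onto the kernel of $R_0$ in $\F_{k+1}(Y)$. Consequently
\[
\Dim\F_{k+1}(Y)=\Dim\F_k(Y)+\Dim\overline{R_0\F_{k+1}(Y)},
\]
and the last term is at most $1$.
\end{lemma}

\begin{proof}
Multiplication by $z$ is an injective covariant operator from $\F_k(Y)$ into that kernel. Conversely, let $h\in\F_{k+1}(Y)$ and $R_0h=0$. Then $f=h/z$ is entire and vanishes on $Y$. The integral of $|f|^2d\mu_k$ over $\{|z|\ge1\}$ is at most $2\|h\|_{k+1}^2$. For each $w$, the circular means of $|f(\cdot,w)|^2$ increase with the radius. So the integral over $\{|z|<1\}$ is at most a constant times the integral over $\{1<|z|<2\}$, and $f\in\F_k$. Now apply Lemma \ref{lem-dim}(3).
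\end{proof}

For $S\subset X$, define the evaluation map $\ev:\F_k\to\ell^2(S)$ by
\[
(\ev f)(x)=\frac{(1+|z|^2)^{-k/2}f(x)}{\sqrt{\#(X\cap B(x,2))}}.
\]
For every $y$ we have $\sum_{x\in X\cap B(y,1)}1/\#(X\cap B(x,2))\le1$. Together with \eqref{eq-point}, this shows that $\ev$ is uniformly bounded, and hence covariant.

\begin{lemma}\label{lem-delete}
If $Y\subset Y'\subset X$, then
\[
\Dim\F_k(Y)\le\Dim\F_k(Y')+\Dim\ell^2(Y'\setminus Y).
\]
Equality holds if almost surely every $x\in Y'$ admits $f\in\F_k(Y'\setminus\{x\})$ with $f(x)\ne0$.
\end{lemma}

\begin{proof}
The map $\ev:\F_k(Y)\to\ell^2(Y'\setminus Y)$ has kernel $\F_k(Y')$. Under the additional assumption, its range contains all finitely supported functions. Apply Lemma \ref{lem-dim}(3).
\end{proof}

\section{Proof of the inequality $\delta_k(A)\le(s(A)+k-1)_+$}\label{sec-upper}

\subsection{Reduction to three statements}
Let $X$ be the Ginibre process. For a periodic set $A$, put
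\[
\delta_k(A)=\Dim\F_k(X\setminus A),\qquad r_k(A)=\Dim\overline{R_0\F_k(X\setminus A)}\in[0,1].
\]
Both quantities increase with $A$ and with $k$. Lemmas \ref{lem-module} and \ref{lem-delete} give
\begin{align}
\delta_{k+1}(A)&=\delta_k(A)+r_{k+1}(A),\label{eq-k}\\
\delta_k(A')&\le\delta_k(A)+s(A'\setminus A)\qquad\text{for }A\subset A'.\label{eq-A}
\end{align}
Besides Theorem \ref{thm-stat}, we need two lemmas.

\begin{lemma}\label{lem-generic}
If $\delta_k(A)>0$, then almost surely $\F_k(X\setminus A)\neq0$, and every $x\in X\setminus A$ admits $f\in\F_k((X\setminus A)\setminus\{x\})$ with $f(x)\ne0$. In particular, \eqref{eq-A} is then an equality.
\end{lemma}

\begin{lemma}\label{lem-rank}
Let $k\le0$, and suppose that $\delta_k(Z_\rho)\ge\rho^2-c$ for some constant $c$ and all $\rho$. Then $r_j(Z_\rho)\to1$ as $\rho\to\infty$, for every $j\ge k$.
\end{lemma}

These three statements are proved in \S\S\ref{sec-stat}--\ref{sec-rank}. We first derive the inequality from them, assuming as we may that $s(A)<\infty$.

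By Theorems \ref{thm-BQS}(1) and \ref{thm-stat}, $\delta_1(\emptyset)=0$. So \eqref{eq-A} gives
\begin{equation}\label{eq-one}
\delta_1(A)\le s(A),
\end{equation}
and the case $k\ge1$ follows from \eqref{eq-k}.

Now let $k\le0$ and $\delta_k(A)>0$. Put $A^\rho=A\cup Z_\rho$. By Lemma \ref{lem-generic},
\begin{equation}\label{eq-add}
\delta_k(A^\rho)-s(A^\rho)=\delta_k(A)-s(A).
\end{equation}
Applying \eqref{eq-A} to $Z_\rho\subset A^\rho$, we get $\delta_k(Z_\rho)\ge\rho^2-s(A)$. Lemma \ref{lem-rank} then shows that $r_j(A^\rho)\to1$ for $j\ge k$. By \eqref{eq-k} and \eqref{eq-one},
\[
\delta_k(A^\rho)-s(A^\rho)\le-\sum_{j=k+1}^{1}r_j(A^\rho)\xrightarrow{\ \rho\to\infty\ }k-1 .
\]
Comparing with \eqref{eq-add}, we obtain $\delta_k(A)\le s(A)+k-1$, as required.

\subsection{Proof of Theorem \ref{thm-stat}}\label{sec-stat}
Let $X$ be as in the theorem, realized on the space of configurations. Put $M=\F_1(X)$ and $n=\Dim M$. Since $\F_0(X)=0$, Lemma \ref{lem-module} shows that $R_0$ is injective on $M$ and that $n\le1$. Suppose that $n>0$.

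Regard $R_\lambda$ as an operator on $M$, and put $H_\lambda=R_\lambda^*R_\lambda$. For $h\in M$,
\[
\|h\|_1^2=\int_\C\langle H_\lambda h,h\rangle\,\frac{d\lambda}{\pi(1+|\lambda|^2)} .
\]
By Tonelli's theorem,
\begin{equation}\label{eq-finite}
\int_\C\tau(H_\lambda)\,\frac{d\lambda}{\pi(1+|\lambda|^2)}=n<\infty .
\end{equation}

Call a covariant subspace $V\subset M$ \emph{admissible for $(\lambda,\lambda')$} if $\|R_\lambda h\|\ge\|R_{\lambda'}h\|$ for all $h\in V$. Let $p(\lambda,\lambda')$ be the supremum of the dimensions of such subspaces. The spectral subspaces of $H_\lambda-H_{\lambda'}$ for $[0,\infty)$ and for $(-\infty,0)$ are admissible for $(\lambda,\lambda')$ and for $(\lambda',\lambda)$ respectively. Hence
\[
p(\lambda,\lambda')+p(\lambda',\lambda)\ge n .
\]

Next, $p$ depends only on $\lambda-\lambda'$. Indeed, let $a=(\zeta,0)$, and let $X\mapsto V_X$ be admissible for $(\lambda,\lambda')$. By stationarity, $X\mapsto V_{X-a}$ is a covariant space of the same dimension. The operator $T_a$ maps it isomorphically and covariantly onto a subspace of $\F_1(X)$ which is admissible for $(\lambda+\zeta,\lambda'+\zeta)$. By Lemma \ref{lem-dim}(3), the dimension is preserved. We conclude that
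\begin{equation}\label{eq-half}
p(\lambda,0)+p(-\lambda,0)\ge n\qquad\text{for all }\lambda\in\C.
\end{equation}

Since $H_0$ is injective, there is $t>0$ such that its spectral subspace $M_t$ for $[t,\infty)$ has dimension at least $3n/4$. Let $V$ be admissible for $(\lambda,0)$. On $V\cap M_t$ we have $\langle H_\lambda h,h\rangle\ge t\|h\|_1^2$. Parts (4) and (5) of Lemma \ref{lem-dim} give $\tau(H_\lambda)\ge t(\Dim V-n/4)$. Taking the supremum over $V$ and using \eqref{eq-half}, we find
\[
\tau(H_\lambda)+\tau(H_{-\lambda})\ge tn/2\qquad\text{for all }\lambda\in\C .
\]
This contradicts \eqref{eq-finite}, because $\int_\C(1+|\lambda|^2)^{-1}d\lambda=\infty$. Thus $M=0$ almost surely. \qed

\subsection{Proof of Lemma \ref{lem-generic}}
The event $\{\F_k(X\setminus A)\ne0\}$ is $\Gamma$-invariant and has positive probability, so it is almost sure.

Let $B$ be a ball with rational centre and radius. The space $V_B=\F_k((X\setminus A)\setminus B)$ is determined by $X\setminus B$. It contains $\F_k(X\setminus A)$, so it is almost surely nonzero. Its common zero set is therefore Lebesgue null. By Theorem \ref{thm-BQS}(3), the conditional intensity of $X\cap B$ given $X\setminus B$ is absolutely continuous. Hence almost surely no particle of $X\cap B$ is a common zero of $V_B$.

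This holds for all our balls simultaneously. Given $x\in X\setminus A$, choose $B$ with $X\cap B=\{x\}$ to obtain the required function. The last assertion follows from Lemma \ref{lem-delete}. \qed

\subsection{Proof of Lemma \ref{lem-rank}}\label{sec-rank}
Since $k\le0$, we have $\F_k\subset\F$. Let $W$ be the closure in $\F$ of $\bigcup_\rho\F_k(X\setminus Z_\rho)$. We claim that $W=\F$ almost surely.

Every translate of $Z_\rho$ lies in a larger cylinder $Z_{\rho'}$. So $W$ is covariant under all translations of $\C^d$. The same is true of $\ev:\F\to\ell^2(X)$, and hence of the orthogonal complement $N$ of $\ev W$ in $\ell^2(X)$. The measure $B\mapsto\E\tr(\chi_B\Pi_N\chi_B)$ is thus translation invariant, and it is dominated by the intensity of $X$. It therefore equals $\kappa\,\pi^{-d}|B|$ for some constant $\kappa$.

Let $U_\rho$ be the closure of $\ev\F_k(X\setminus Z_\rho)$, a subspace of $\ell^2(X\cap Z_\rho)$. By Theorem \ref{thm-BQS}(1), $\ev$ is injective, so $\Dim U_\rho=\delta_k(Z_\rho)\ge\rho^2-c$. As $N\perp U_\rho$, we have $\chi_{Z_\rho}\Pi_N\chi_{Z_\rho}\le\chi_{Z_\rho}-\Pi_{U_\rho}$ in $\ell^2(X)$. Applying $\tau$ gives $\kappa\rho^2\le c$ for all $\rho$. Hence $\kappa=0$, and $\ev W$ is almost surely dense in $\ell^2(X)$.

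Now apply Lemma \ref{lem-dim} to the lattice $\Z[i]^d$. For this lattice, $\ell^2(X)$ and $\F$ have the same finite dimension, both being given by the intensity $\pi^{-d}$. By part (3), the dimension of $W$ is at least as large. So $\F\ominus W$ has dimension zero, which proves the claim.

The operator $R_0:\F\to\F'$ is bounded and onto. Therefore $\bigcup_\rho R_0\F_k(X\setminus Z_\rho)$ is dense in $\F'$, and $r_k(Z_\rho)\to1$ by Lemma \ref{lem-dim}(1). Finally, $r_j\ge r_k$ for $j\ge k$. \qed

\begin{remark}
In this section we used only that $X$ is stationary, has intensity $\pi^{-d}$, is a uniqueness set for $\F$, is ergodic under $\Gamma$, and has absolutely continuous conditional intensities. Theorem \ref{thm-main}(1) thus holds for every such process. Part (2) says that, among these processes, the Ginibre process has the smallest possible excess.
\end{remark}

\section{Proof of the inequality $\delta_k(A)\ge(s(A)+k-1)_+$}

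\subsection{Reduction to a thinned process}\label{sec-thin}
Fix $\rho>0$. Put $L(z)=\log(e+|z|^2)$ and
\[
g(z)=\begin{cases}1,&|z|<\rho,\\ (1+|z|^2)^{-1}L(z)^{-2},&|z|\ge\rho,\end{cases}
\qquad\qquad s_g=\frac1\pi\int_\C g(z)\,dz<\infty .
\]
Give the particles of $X$ independent uniform marks in $[0,1]$, and erase a particle $(z,w)$ if its mark is at most $g(z)$. Let $Y$ be the set of survivors. It is a covariant subset of $X\setminus Z_\rho$, defined on the space of marked configurations.

\begin{proposition}\label{prop-thin}
We have $\Dim\F_1(Y)\ge s_g$.
\end{proposition}

The proof occupies \S\S\ref{sec-finite}--\ref{sec-limit}. We first complete the proofs of the main results.

\begin{proof}[Proof of Theorems \ref{thm-dim} and \ref{thm-main}]
The erased particles outside $Z_\rho$ satisfy
\[
\Dim\ell^2((X\setminus Z_\rho)\setminus Y)=s_g-\rho^2 .
\]
By Lemma \ref{lem-delete} and Proposition \ref{prop-thin}, $\delta_1(Z_\rho)\ge\rho^2$ for every $\rho$.

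For $k\le1$, formula \eqref{eq-k} now gives $\delta_k(Z_\rho)\ge\rho^2+k-1$. In particular, Lemma \ref{lem-rank} applies with $k=0$, so $r_j(Z_\rho)\to1$ for all $j\ge0$. Using \eqref{eq-k} again for $k\ge2$, we obtain
\[
\liminf_{\rho\to\infty}\big(\delta_k(Z_\rho)-\rho^2\big)\ge k-1\qquad\text{for every }k\in\Z .
\]
For a periodic set $A$, inequality \eqref{eq-A} yields
\[
\delta_k(A)\ge\delta_k(A\cap Z_\rho)\ge\delta_k(Z_\rho)-\rho^2+s(A\cap Z_\rho).
\]
Letting $\rho\to\infty$ gives $\delta_k(A)\ge s(A)+k-1$. Together with \S\ref{sec-upper}, this proves Theorem \ref{thm-dim}.

Now take $k=0$. If $s(A)\le1$, then $\F_0(X\setminus A)=0$ almost surely, by Lemma \ref{lem-dim}(1). If $s(A)>1$, then Lemma \ref{lem-generic} gives both incompleteness and minimality. This proves Theorem \ref{thm-main}.
\end{proof}

\subsection{Finite ensembles}\label{sec-finite}
Let $\mathcal P_n\subset\F$ be the space of polynomials of degree less than $n$ in each variable. Let $X_n$ be the corresponding determinantal process. It has $n^d$ particles, and its intensity is
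\[
\pi^{-d}q_n(z)\prod_{i=1}^mq_n(w_i),\qquad q_n(\zeta)=e^{-|\zeta|^2}\sum_{j<n}\frac{|\zeta|^{2j}}{j!}.
\]
We have $q_n\uparrow1$ and $\int_\C q_n=\pi n$.

By Theorem \ref{thm-coupling} we may assume that $X_n\subset X$, and we use the same marks for both. Then $Y_n=Y\cap X_n$ is the set of survivors in $X_n$, and $F_n=X_n\setminus Y_n$ is the set of erased particles. Put
\[
V_n=\{p\in\mathcal P_n:\ p|_{Y_n}=0\}.
\]
Almost surely, evaluation on $X_n$ is a bijection from $\mathcal P_n$ to $\C^{X_n}$. So $\dim V_n=\#F_n$, and
\begin{equation}\label{eq-count}
n^{-m}\,\E\dim V_n=\frac1\pi\int_\C g\,q_n\,dz\xrightarrow{\ n\to\infty\ }s_g .
\end{equation}

For a closed subspace $V\subset\F_1$, put
\[
\beta_V(x)=\frac{e^{-|x|^2}}{\pi^d(1+|z|^2)}\,\sup\big\{|f(x)|^2:\ f\in V,\ \|f\|_1\le1\big\}.
\]
Then $\tr(\chi_B\Pi_V\chi_B)=\int_B\beta_V\,dx$, where the projection is taken in $L^2(\mu_1)$. The function $\beta_V$ increases with $V$ and converges pointwise along decreasing sequences of subspaces. By \eqref{eq-point}, it is bounded by a constant depending only on $d$.

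Proposition \ref{prop-thin} is an immediate consequence of the next two lemmas.

\begin{lemma}[Tightness]\label{lem-tight}
For every $\varepsilon>0$ there is $R$ such that
\[
\liminf_{n\to\infty}n^{-m}\,\E\int_{Z_R}\beta_{V_n}\,dx\ge s_g-\varepsilon .
\]
\end{lemma}

\begin{lemma}[Passage to the limit]\label{lem-limit}
For every $R$,
\[
\limsup_{n\to\infty}n^{-m}\,\E\int_{Z_R}\beta_{V_n}\,dx\le\Dim\F_1(Y).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem-tight}}
Put $v(t)=\log^3(e+t)$ and $u(x)=v(|z|^2)=L(z)^3$. We begin with an estimate for the whole ensemble.

\begin{lemma}\label{lem-laplace}
There is an absolute constant $C$ such that
\[
\log\E\prod_{x\in X_n}u(x)-\E\sum_{x\in X_n}\log u(x)\le Cn^m .
\]
\end{lemma}

\begin{proof}
Let $\xi_j$ have density $t^{j-1}e^{-t}/(j-1)!$ on $(0,\infty)$, so that its mean and variance both equal $j$. By the Andr\'eief identity, $\E\prod u$ is the determinant of the compression to $\mathcal P_n$ of multiplication by $u$. This compression is diagonal in the monomial basis. Hence the left-hand side equals $n^m\sum_{j=1}^n\kappa_j$, where
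\[
\kappa_j=\log\E v(\xi_j)-\E\log v(\xi_j).
\]
Put $y=v(\xi_j)/v(j)$. Since $1-1/y\le\log y\le y-1$,
\[
0\le\kappa_j\le\E(y-1-\log y)\le\E\,\frac{(y-1)^2}{y}.
\]

On $\{\xi_j\ge j/2\}$, the variable $y$ is bounded below by an absolute constant. The formula $v'(t)=3\log^2(e+t)/(e+t)$ gives there
\[
|y-1|\le \frac{C|\xi_j-j|}{j\log(e+j)} .
\]
So this event contributes at most $C/(j\log^2(e+j))$.

The event $\{\xi_j<j/2\}$ has probability at most $e^{j/2}\,\E e^{-\xi_j}=(\sqrt e/2)^j$, and on it $(y-1)^2/y\le v(j)$. Both contributions are summable in $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-tight}]
Below, $C'$ denotes a constant depending only on $\rho$.

The joint density of $(Y_n,F_n)$ is the squared modulus of the determinant of a basis of $\mathcal P_n$ at the particles, multiplied by $\prod_{Y_n}(1-g)\prod_{F_n}g$ and by a constant. Given $Y_n$, choose this basis so that it contains a basis $p_1,\dots,p_l$ of $V_n$. The matrix is then block triangular. So the conditional law of $F_n=\{x_1,\dots,x_l\}$ is proportional to
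\[
|\det(p_i(x_j))|^2\prod_j g(x_j)\,d\mu(x_j).
\]
Let $\lambda_1,\dots,\lambda_l\ge1$ be the eigenvalues on $V_n$ of the form $\int|p|^2ug\,d\mu$ relative to the form $\int|p|^2g\,d\mu$. The Andr\'eief identity gives
\[
\prod_i\lambda_i=\E\Big[\prod_{F_n}u\,\Big|\,Y_n\Big]=\E\Big[\prod_{X_n}u\,\Big|\,Y_n\Big]\Big/\prod_{Y_n}u .
\]
Take logarithms and expectations. By Jensen's inequality and Lemma \ref{lem-laplace},
\[
\E\sum_i\log\lambda_i\le\log\E\prod_{X_n}u-\E\sum_{X_n}\log u+\E\sum_{F_n}\log u\le C'n^m .
\]
Here we also used $\E\sum_{F_n}\log u\le n^m\pi^{-1}\int_\C 3g\log L\,dz$, and this integral is finite.

For $t>1$, let $V_n'\subset V_n$ be spanned by the eigenvectors with $\lambda_i\le t$. Since all $\log\lambda_i$ are nonnegative,
\begin{equation}\label{eq-bad}
\E(\dim V_n-\dim V_n')\le C'n^m/\log t .
\end{equation}
We have $g\le(1+\rho^2)(1+|z|^2)^{-1}$ everywhere, and $ug=L(z)(1+|z|^2)^{-1}$ for $|z|\ge\rho$. Hence, for $p\in V_n'$ and $R\ge\rho$,
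\[
\log(e+R^2)\int_{|z|\ge R}|p|^2d\mu_1\le\int|p|^2ug\,d\mu\le t\int|p|^2g\,d\mu\le t(1+\rho^2)\|p\|_1^2 .
\]
Summing over a basis of $V_n'$ that is orthonormal in $\F_1$, we get
\[
\int_{Z_R}\beta_{V_n}\,dx\ge\Big(1-\frac{t(1+\rho^2)}{\log(e+R^2)}\Big)\dim V_n' .
\]
In view of \eqref{eq-count} and \eqref{eq-bad}, it remains to choose first $t$ and then $R$ large enough.
\end{proof}

\subsection{Proof of Lemma \ref{lem-limit}}\label{sec-limit}
Fix $\eta\in(0,1)$ and put
\[
G_n=\big\{w\in\C^m:\ \max_i|w_i|^2<(1-\eta)n\big\},\qquad\text{so that}\qquad |G_n|=(1-\eta)^m(\pi n)^m .
\]
The number $q_n(\zeta)$ is the probability that a Poisson variable of mean $|\zeta|^2$ is less than $n$. By Chebyshev's inequality, for each fixed $b>0$,
\begin{equation}\label{eq-bulk}
q_n\to1\quad\text{uniformly on }\big\{|\zeta|\le\sqrt{(1-\eta)n}+b\big\}.
\end{equation}

We first bound the contribution of $w\notin G_n$. For $p\in\mathcal P_n$, the reproducing property in the variable $w$ gives
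\[
|p(x)|^2e^{-|x|^2}\le\|R_zp\|^2\prod_iq_n(w_i).
\]
By \eqref{eq-slice}, it follows that $\beta_{V_n}(z,w)\le C\prod_iq_n(w_i)$. Using $\int q_n=\pi n$ and \eqref{eq-bulk}, we obtain
\begin{equation}\label{eq-out}
\limsup_{n\to\infty}n^{-m}\int_{|z|<R}\int_{w\notin G_n}\E\beta_{V_n}\,dw\,dz\le C\pi^{d}R^2\big(1-(1-\eta)^m\big).
\end{equation}

Now let $w\in G_n$, fix $b>0$, and let $B_w$ be the ball of radius $b$ centred at $(0,w)$. Since $X_n\subset X$, the probability that $Y_n\cap B_w\ne Y\cap B_w$ is at most
\[
\E\#\big((X\setminus X_n)\cap B_w\big).
\]
By \eqref{eq-bulk}, this tends to zero uniformly in $w\in G_n$. Moreover $V_n\subset\F_1(Y_n\cap B_w)$, and $\beta$ is uniformly bounded. The law of $Y$ is invariant under translations in $w$, and these act unitarily on $\F_1$. Therefore
\[
\E\beta_{V_n}(z,w)\le\E\beta_{\F_1(Y\cap B_w)}(z,w)+o(1)=\E\beta_{\F_1(Y\cap B_0)}(z,0)+o(1),
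\]
uniformly in $z$ and in $w\in G_n$.

As $b\to\infty$, the spaces $\F_1(Y\cap B_0)$ decrease to $\F_1(Y)$. Integrating, and letting first $n\to\infty$ and then $b\to\infty$, we get by dominated convergence
\[
\limsup_{n\to\infty}n^{-m}\int_{|z|<R}\int_{G_n}\E\beta_{V_n}\,dw\,dz\le\pi^m\int_\C\E\beta_{\F_1(Y)}(z,0)\,dz .
\]
The right-hand side equals $\Dim\F_1(Y)$, because $\E\beta_{\F_1(Y)}(z,w)$ does not depend on $w$. Adding \eqref{eq-out} and letting $\eta\to0$ completes the proof. \qed

\end{document}
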